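\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Large deviations of partial currents]
{Large deviations of partial currents\\ in the symmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the flux through a hypersurface with boundary for the
symmetric simple exclusion process in dimension $d\ge 2$, on a torus or
between two reservoirs. Bodineau, Derrida and Lebowitz observed, in the
plane, that such a partial current deviates at no hydrodynamic cost,
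because of vortices around the edge of the surface. We prove a large
deviation principle at the correct speed $N^d/\log N$, in every dimension
and for general initial profiles. The rate function is obtained by
integrating along the edge a convex cost, which we compute in terms of
elliptic integrals. We then treat the flux averaged over a long time and
show that the limits of large time and large volume commute. Deviations on
larger scales are Gaussian, with a variance independent of the density.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic lattice gases are among the few many-body systems in which the
probability of an atypical transport of matter can be derived from the
microscopic dynamics. For diffusive systems the basic tool is the joint
large deviation principle for density and current of Bertini, De Sole,
Gabrielli, Jona-Lasinio and Landim \cite{BDGJL}. Consider the symmetric
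simple exclusion process on a $d$-dimensional lattice of side $N$. A
density $\rho$ and a current $\mb j$ related by
$\partial_t\rho+\nabla\cdot\mb j=0$ are observed, up to the macroscopic
time $T$, with probability of order
\begin{equation}
\label{action}
\exp\Big\{-N^d\int_0^T\!dt\int\! du\;
\frac{|\mb j+\nabla\rho|^2}{4\chi(\rho)}\Big\}\,,
\qquad \chi(\rho)=\rho(1-\rho)\,.
\end{equation}
The statistics of a flux should then follow by minimizing this action.
Since the action is jointly convex in $(\rho,\mb j)$, over long times the
minimization reduces to a time independent problem \cite{BDGJL}. For the
total current between two reservoirs one obtains the formula of Bodineau
and Derrida \cite{BD}, which up to a geometric factor is the same in all
dimensions \cite{ABDS}.

This scheme breaks down for a \emph{partial current}, that is the number
$Q_T$ of particles crossing a surface $\Sigma$ which has an edge
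$\Gamma=\partial\Sigma$ inside the system. For a slit in the plane,
Bodineau, Derrida and Lebowitz \cite{BDL} noticed that vortices around the
two tips produce any value of $N^{-2}Q_T$ with arbitrarily small action.
They predicted a logarithmic correction to the hydrodynamic scaling and
confirmed it by computing the variance. The rate function itself, and the
behavior in higher dimension, were left open. The closest rigorous work is
the recent paper of Qi \cite{Q} on these singular vortices. There,
convexity is used to derive an upper bound given by a variational formula
over time independent profiles. A lower bound comes from an approximate
optimizer in which the density is moved towards $1/2$, and the two bounds
are shown to agree in limiting regimes, such as that of large currents. In
the present paper we prove matching bounds for every value of the current,
in every dimension $d\ge2$, in and out of equilibrium.

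The result can be guessed from \eqref{action}. Let $r$ be the distance
from $\Gamma$ and set $s=-\log r/\log N$, so that $s=0$ is the macroscopic
scale and $s=1$ the lattice scale. Such a logarithmic variable was used by
Chang, Landim and Lee \cite{CLL} for the occupation time of a site in two
dimensions. A current of intensity $v(s)/(r\log N)$ turning around
$\Gamma$ carries through $\Sigma$ the flux $J=\int_0^1v\,ds$, per unit
time and per unit measure of $\Gamma$. Suppose that the density at
distance $r$ is $\rho(s)$ and that the ambient density is $m$. The least
action needed to produce $J$ is then $U_m(J)/\log N$, where
\begin{equation}
\label{U}
U_m(J)=\inf\Big\{\frac\pi2\int_0^1\frac{v^2+(\rho')^2}{\chi(\rho)}\,ds
\;:\;\rho(0)=m\,,\ \int_0^1v\,ds=J\Big\}\,.
\end{equation}
Let $\bar\rho$ be the solution of the hydrodynamic equation and $\bar q_T$
the corresponding flux. We shall prove that
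\begin{equation*}
\bb P\big(Q_T\approx qN^d\big)\sim
\exp\Big\{-\frac{N^d}{\log N}\,
\inf_J\int_0^T\!\!\int_\Gamma U_{\bar\rho(t,y)}\big(J(t,y)\big)\,dy\,dt\Big\}\,,
\end{equation*}
where the infimum is over the functions $J$ with integral $q-\bar q_T$.
The cost of a deviation from the mean thus depends on $\Sigma$ only
through its edge.

We next consider the mean flux $Q_T/T$ over a long time, which is the
quantity studied in \cite{BDL}. Its rate function is given by time
independent vortices, whatever the order of the limits $T\to\infty$ and
$N\to\infty$. Finally we compute $U_m$, and we determine when the rate
function has a symmetry of Gallavotti--Cohen type.

The large deviation principle \eqref{action} gives no information at speed
$N^d/\log N$. We use instead its two ingredients, the action and its
convexity, directly on the lattice. For the lower bound we show that, at
finite $N$, \emph{every} solution of the discrete continuity equation
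bounds the generating function of the current from below in terms of its
action. This follows from the negative dependence theory of Borcea,
Br\"and\'en and Liggett \cite{BBL}, and is in the spirit of the capacity
bounds for stable polynomials of Gurvits \cite{G}, see also \cite{AO}. It
is special to the symmetric exclusion process, and we do not treat other
lattice gases. For the upper bound, convexity provides a dual formula for
\eqref{U}, which we turn into an exponential martingale that dominates the
flux path by path.

\section{Notation and results}

Let $d\ge2$. We treat two geometries at the same time. In the
\emph{periodic} case $\Omega=\bb T^d$ is the torus of side one and
$\Omega_N=(\bb Z/N\bb Z)^d$. In the \emph{open} case
$\Omega=(0,1)\times\bb T^{d-1}$ and
$\Omega_N=\{1,\dots,N-1\}\times(\bb Z/N\bb Z)^{d-1}$. The sites with
$x_1=0$ and $x_1=N$ are then reservoirs, with densities
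$\rho_-,\rho_+\in[0,1]$ such that $0<\rho_-+\rho_+<2$.

A configuration is an element $\eta$ of $\{0,1\}^{\Omega_N}$. At a
reservoir site we set $\eta(x)=\rho_\pm$ once and for all. A particle
jumps from $x$ to a neighbor $x'$ at rate $N^2\eta(x)[1-\eta(x')]$, and a
jump from or to a reservoir is a creation or an annihilation. We write
$\eta_t$ for the resulting Markov process and $\bb E$ for the expectation.
A \emph{bond} is a pair $b=(x,x+e_j)$ with at least one end in $\Omega_N$.
We identify it with the segment from $x/N$ to $(x+e_j)/N$, and denote by
$W^b_t$ the net number of particles which have crossed it in the direction
$e_j$ up to time $t$.

Let $\Sigma\subset\Omega$ be a compact smooth embedded hypersurface with a
unit normal field $\mb n$ and with nonempty boundary $\Gamma$. We denote
by $dy$ the $(d-2)$-dimensional measure on $\Gamma$ and by $|\Gamma|$ its
total mass. For $d=2$ this is the counting measure. If $b$ is at distance
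more than $2/N$ from $\Gamma$, let $\sigma_b$ be the net number of its
passages from the negative to the positive side of $\Sigma$, the points of
$\Sigma$ being counted on the positive side. For the other bonds
$\sigma_b\in\{-1,0,1\}$ is arbitrary. The \emph{partial current} is
$$
Q_T=\sum_b\sigma_b\,W^b_T\,.
$$

The process starts from deterministic configurations $\eta^N$ associated
to a measurable profile $\gamma:\Omega\to[0,1]$, in the sense that
$N^{-d}\sum_x\eta^N(x)\delta_{x/N}$ converges weakly to $\gamma\,du$. In
the periodic case we assume $0<\int\gamma\,du<1$. Let $\bar\rho$ solve
$\partial_t\bar\rho=\Delta\bar\rho$ with initial condition $\gamma$ and,
in the open case, boundary values $\rho_\pm$. For $t>0$ it is smooth, and
$0<\bar\rho<1$ in $\Omega$. The typical flux is
$$
\bar q_T=-\int_0^T\!dt\int_\Sigma\mb n\cdot\nabla\bar\rho\,.
$$

For $m\in(0,1)$ define $U_m$ by \eqref{U}, the infimum being over
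$v\in L^2(0,1)$ and over $\rho\in H^1(0,1)$ with $0<\rho<1$ on $[0,1]$. Set
\begin{equation}
\label{I}
I_T(q)=\inf\Big\{\int_0^T\!\!\int_\Gamma
U_{\bar\rho(t,y)}\big(J(t,y)\big)\,dy\,dt\;:\;
\int_0^T\!\!\int_\Gamma J\,dy\,dt=q-\bar q_T\Big\}\,.
\end{equation}

\begin{theorem}
\label{t1}
For each $T>0$, the sequence $N^{-d}Q_T$ satisfies the large deviation
principle with speed $N^d/\log N$ and rate function $I_T$. That is, for
$C\subset\bb R$ closed and $O\subset\bb R$ open,
\begin{align*}
\varlimsup_{N\to\infty}\frac{\log N}{N^d}\log\bb P\big[N^{-d}Q_T\in C\big]
&\le-\inf_C I_T\,,\\
\varliminf_{N\to\infty}\frac{\log N}{N^d}\log\bb P\big[N^{-d}Q_T\in O\big]
&\ge-\inf_O I_T\,.
\end{align*}
\end{theorem}

We turn to long times. Let $\rho_*$ be the stationary profile. It is the
constant $\int\gamma\,du$ in the periodic case and
$\rho_-+(\rho_+-\rho_-)u_1$ in the open case. Set
$q_*=-\int_\Sigma\mb n\cdot\nabla\rho_*$ and
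\begin{equation}
\label{Phi}
\Phi(q)=\inf\Big\{\int_\Gamma U_{\rho_*(y)}\big(J(y)\big)\,dy\;:\;
\int_\Gamma J\,dy=q-q_*\Big\}\,.
\end{equation}

\begin{theorem}
\label{t2}
For every sequence $T_N\to\infty$, the sequence $Q_{T_N}/(T_NN^d)$
satisfies the large deviation principle with speed $T_NN^d/\log N$ and
rate function $\Phi$.
\end{theorem}

By a diagonal argument, the same bounds hold when the limits $T\to\infty$
and $N\to\infty$ are taken one after the other, in either order. For a
segment in the two-dimensional torus, or a segment parallel to the
reservoirs, $\rho_*$ has the same value $m$ at both tips and
$\Phi(q)=2\,U_m\big((q-q_*)/2\big)$.

On larger scales the dependence on the density disappears.

\begin{theorem}
\label{t3}
Let $K_N\to\infty$ with $K_N=O(\log N)$, and let $T_N$ be a positive
constant or tend to infinity. Then $Q_{T_N}/(K_NT_NN^d)$ satisfies the
large deviation principle with speed $K_N^2T_NN^d/\log N$ and rate
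function $2\pi q^2/|\Gamma|$.
\end{theorem}

The last two statements describe the rate function.

\begin{proposition}
\label{p:expl}
The function $U_m$ is even, and $U_{1/2}(J)=2\pi J^2$. For $m\neq1/2$ let
$\kappa_m=2\sqrt{\chi(m)}$ and
$$
E_i(\kappa)=\int_{\kappa_m/\kappa}^1
\frac{w^i\,dw}{\sqrt{(1-w^2)(1-\kappa^2w^2)}}\,,\qquad
\kappa_m\le\kappa<1\,.
$$
Then the graph of $U_m$ over $[0,\infty)$ is the curve
$$
J=\frac{\kappa^2}2\,E_2(\kappa)\,,\qquad
U_m(J)=\frac{\pi\kappa^2}2\,E_0(\kappa)^2\,.
$$
In particular $U_m(J)/J^2$ tends to $\pi/(2\chi(m))$ as $J\to0$ and to
$2\pi$ as $J\to\infty$.
\end{proposition}

\begin{proposition}
\label{p:gc}
There is a constant $c$ such that $\Phi(-q)-\Phi(q)=cq$ for all $q$ if and
only if $q_*=0$ or $\rho_*=1/2$ on $\Gamma$.
\end{proposition}

\section{Large deviations of the partial current on a fixed time interval}

In this section we prove Theorem~\ref{t1}, and Theorem~\ref{t3} for
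constant $T_N$, by computing the limit of the generating function. We
cover both cases by assuming that either $K_N\equiv1$, or $K_N\to\infty$
and $K_N=O(\log N)$. Set
$$
\ell=\log N\,,\qquad\omega=K_N/\ell\,,\qquad Z_N=\omega^2\ell N^d\,.
$$
Note that $\omega$ is bounded, that $\omega N^d=Z_N/K_N$, and that
$\omega^2N^d=o(Z_N)$.

For $\lambda\in\bb R$ we always write $k=\lambda/2\pi$. Optimizing over
$v$ in \eqref{U} we get
\begin{equation}
\label{Lambda}
\Lambda_m(\lambda):=\sup_J\{\lambda J-U_m(J)\}
=\sup_{\rho(0)=m}\,2\pi\int_0^1
\Big\{k^2\chi(\rho)-\frac{(\rho')^2}{4\chi(\rho)}\Big\}\,ds\,.
\end{equation}
Clearly $0\le\Lambda_m(\lambda)\le\lambda^2/8\pi$. The symbol $\iint$
stands for the integral over $[0,T]\times\Gamma$.

\begin{proposition}
\label{p:main}
For each $\lambda\in\bb R$,
$$
\lim_{N\to\infty}\frac1{Z_N}\log\bb E\,e^{\lambda\omega(Q_T-\bb EQ_T)}=
\begin{cases}
\iint\Lambda_{\bar\rho}(\lambda)&\text{if }K_N\equiv1\,,\\[2pt]
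T|\Gamma|\,\lambda^2/8\pi&\text{if }K_N\to\infty\,.
\end{cases}
$$
\end{proposition}

For $b=(x,x+e_j)$ we write $\nabla_bf=f(x+e_j)-f(x)$. For a function $F$
of the bonds we set $\dv F(x)=\sum_j[F_{(x,x+e_j)}-F_{(x-e_j,x)}]$. The
bracket $\<\cdot,\cdot\>$ is the sum, without normalization, over
$\Omega_N$ or over the bonds. Thus $\eta_t-\eta_0=-\dv W_t$, and
$\<\nabla p,F\>=-\<p,\dv F\>$ if $p$ vanishes at the reservoirs. When $b$
and $x$ or $j$ occur in the same formula, $b=(x,x+e_j)$ is understood.

\subsection{Coordinates around the edge}

Let $r(u)$ be the distance of $u$ from $\Gamma$. For $y\in\Gamma$ let
$\mb n_1(y)$ be the unit vector tangent to $\Sigma$, normal to $\Gamma$
and pointing into $\Sigma$. Fix $r_0<1/3$ so small that the tube
$\{r\le3r_0\}$ lies in $\Omega$, is parametrized by
$$
u=y+r\big[\cos\varphi\;\mb n_1(y)+\sin\varphi\;\mb n(y)\big]\,,
$$
and meets $\Sigma$ in a graph $\varphi=O(r)$ over $(y,r)$. In the tube we
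set $s=-\log r/\ell$. The volume element is
$\mc D\,r\,dr\,d\varphi\,dy$, with $\mc D=1+O(r)$ a smooth function of
$u$. Let $\mb e_r=\partial_ru$ and
$\mb e_\varphi=r^{-1}\partial_\varphi u$, which are orthonormal. The
functions $r\cos\varphi$ and $r\sin\varphi$ are smooth, and their
gradients are orthonormal up to $O(r)$. Since $\log r$ and $\varphi$ are
harmonic in these two variables,
\begin{equation}
\label{geo}
\nabla r=\mb e_r\,,\qquad
\nabla\varphi=\frac{\mb e_\varphi}r+O(1)\,,\qquad
|\Delta\varphi|+|\Delta\log r|\le\frac Cr\,.
\end{equation}

Let $r_x=\max\{r(x/N),1/N\}$. For $\eps\ge1/N$ there are at most
$CN^d\eps^2$ sites with $r_x\le\eps$. Hence $\sum_xr_x^{-2}\le C\ell N^d$
and
\begin{equation}
\label{sums}
\sum_{r_x\le\eps}r_x^{-i}\le CN^d\eps^{2-i}\quad(i<2)\,,\qquad
\sum_{r_x\ge\eps}r_x^{-i}\le CN^d\eps^{2-i}\quad(i>2)\,.
\end{equation}
Let $\mc T=\{x:4/N\le r_x\le r_0\}$. The relative variation of $r$ on a
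lattice cell is $O(1/Nr)$, and $dr/r=-\ell\,ds$. Therefore, for $f$
continuous on $\Gamma\times[0,1]$,
\begin{equation}
\label{polar}
\lim_{N\to\infty}\frac1{\ell N^d}\sum_{x\in\mc T}\frac{f(y,s)}{r^2}
=2\pi\int_\Gamma\int_0^1f\,ds\,dy\,,
\end{equation}
where on the left $y,r,s$ are the coordinates of $x/N$.

We next spread $\sigma$ around the edge. There is a bounded function
$\Theta$ on $\Omega$ with the following properties: it is smooth off
$\Sigma$ and vanishes near $\partial\Omega$; it is a branch of
$\varphi/2\pi$ on $\{0<r\le r_0\}$; and near each point of
$\Sigma\setminus\Gamma$ it becomes smooth when the indicator of the
positive side is added. To construct it, cover $\Omega$ by $\{r<3r_0\}$,
by $\{r>r_0\}\setminus\Sigma$, and by finitely many small balls in
$\{r>r_0\}$ which $\Sigma$ cuts in two. On these sets take respectively a
branch of $\varphi/2\pi$ cut along $\Sigma$, zero, and minus the indicator
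of the positive side. Then glue by a partition of unity, and set
$\Theta=0$ on $\Gamma$.

The gradient of $\Theta$ extends to a smooth field $\mb A$ on
$\Omega\setminus\Gamma$, with $|\nabla^i\mb A|\le Cr^{-i-1}$ for $i\le2$.
Set $\alpha_b=\sigma_b+\nabla_b\Theta$, where $\Theta$ is evaluated at the
points $x/N$. Since $\Theta$ jumps by $-1$ at each positive crossing,
\begin{equation}
\label{alpha}
\alpha_b=\int_b\mb A\quad\text{if }Nr_x\ge4\,,\qquad
|\alpha_b|\le\frac C{Nr_x}\quad\text{for all }b\,.
\end{equation}
In particular $\sigma$ is bounded. It is supported on $O(N^{d-1})$ bonds.

\begin{lemma}
\label{l:mean}
Let $\rho^N_t(x)=\bb E\,\eta_t(x)$. Then
$N|\nabla_b\rho^N_t|\le C(1+t^{-1/2})$, with $C$ independent of the
initial configuration. For $\delta>0$, the differences
$\rho^N_t(x)-\bar\rho(t,x/N)$ and
$N\nabla_b\rho^N_t-\partial_j\bar\rho(t,x/N)$ tend to zero uniformly in
$x$ and in $t\in[\delta,T]$. Finally $N^{-d}\,\bb EQ_T\to\bar q_T$.
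\end{lemma}

\begin{proof}
The function $\rho^N_t-\rho_*$ solves the discrete heat equation. By
periodicity and odd reflection it extends to a bounded solution on
$\bb Z^d$. The gradient of the random walk kernel at time $N^2t$ has
$\ell^1$ norm at most $C/(N\sqrt t)$, which gives the first claim. The
second follows by expanding in Fourier series.

For a smooth vector field $\mb F$, the identity
$\sigma=\alpha-\nabla\Theta$, a summation by parts and the divergence
theorem in $\Omega\setminus\Sigma$ give
$$
\lim_{N\to\infty}N^{1-d}\sum_b\sigma_b\,\mb F_j(x/N)
=\int_\Omega\big(\mb A\cdot\mb F+\Theta\,\nabla\cdot\mb F\big)
=\int_\Sigma\mb F\cdot\mb n\,.
$$
As $\bb EQ_T=-N^2\int_0^T\<\sigma,\nabla\rho^N_t\>\,dt$, the last claim
follows by dominated convergence.
\end{proof}

\subsection{Negative correlations}

Consider polynomials with nonnegative coefficients and degree at most one
in each variable. Such a polynomial $P$ is \emph{stable} if it does not
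vanish when all the variables lie in the open upper half plane. We use two
known facts about a stable $P$.
\begin{itemize}
\item[(a)] If $\tau$ exchanges two variables and $0\le\theta\le1$, then
$\theta P+(1-\theta)P\circ\tau$ is stable \cite[Theorem~4.20]{BBL}.
\item[(b)] At real points,
$\partial_iP\,\partial_jP\ge P\,\partial_i\partial_jP$
\cite[Theorem~5.6]{Br}.
\end{itemize}
Multiplying a variable by a positive number preserves stability. By
Hurwitz's theorem, so do setting a variable equal to $1$ and passing to a
nonzero limit.

In \cite{BBL} it is deduced from (a) that the symmetric exclusion process
preserves stability; see \cite{W} for creation and annihilation. The same
argument applies in the presence of a weight on the current.

\begin{lemma}
\label{l:neg}
Let the initial law be a product measure, possibly a Dirac mass. Let $a$
be a real function of the bonds, vanishing on those which touch a
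reservoir, and let $p\in\bb R^{\Omega_N}$. Under the probability measure
with density proportional to $\exp\{\<a,W_t\>+\<p,\eta_t\>\}$, the
variables $\eta_t(x)$, $x\in\Omega_N$, are pairwise nonpositively
correlated.
\end{lemma}

\begin{proof}
By (b) at the point $z_x=e^{p(x)}$, it is enough to prove the stability of
$$
P_t(z)=\bb E\Big[e^{\<a,W_t\>}\prod_{x\in\Omega_N}z_x^{\eta_t(x)}\Big]\,.
$$
The polynomial $P_0$ is stable, being a product of affine factors in one
variable. Moreover $P_t$ solves a linear differential equation whose
matrix is a sum over the bonds. By the Trotter formula we may suppose that
a single bond $b=(x,x')$ is active.

If both ends are in $\Omega_N$, then $W^b_t=\eta_t(x')-\eta_0(x')$. The
evolution therefore multiplies $z_{x'}$ by $e^{-a_b}$, performs an
operation as in (a), and multiplies $z_{x'}$ by $e^{a_b}$. If one end is a
reservoir, the occupation of the other end is replaced, with some
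probability, by an independent Bernoulli variable. This amounts to
multiplying $P$ by $1-\rho_\pm+\rho_\pm z'$, with $z'$ a new variable,
performing an operation as in (a), and setting $z'=1$. All these
operations preserve stability.
\end{proof}

Take $a=0$ and split $f\in\bb R^{\Omega_N}$ into its positive and negative
parts. By Lemma~\ref{l:neg}, for every $p$ the variance of $\<f,\eta_t\>$
under the tilted measure is at most $\<f,f\>/2$. Integrating twice along
$p=\theta f$ we obtain
\begin{equation}
\label{conc}
\log\bb E\,e^{\<f,\bar\eta_t\>}\le\tfrac14\<f,f\>\,,\qquad
\text{where }\ \bar\eta_t=\eta_t-\rho^N_t\,.
\end{equation}

\subsection{The upper bound}

Let $\eta^b$ be the configuration obtained by exchanging the occupations
at the ends of $b$, and let $\mc Lg(\eta)=\sum_b[g(\eta^b)-g(\eta)]$ be
the generator of the symmetric exclusion process on $\bb Z^d$. Denote by
$\nu_\rho$ the Bernoulli measure of density $\rho$ and by $\tau_x$ the
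translations. The next lemma is a dual form of the one block estimate.

\begin{lemma}
\label{l:corr}
Let $\mc C$ be a compact subset of a finite dimensional space of local
functions, and let $\eps>0$. There is a smooth map $f\mapsto g[f]$, with
values in a finite dimensional space of local functions, such that for all
$f\in\mc C$ and all configurations
$$
f+\mc Lg[f]\le\max_{0\le\rho\le1}\nu_\rho(f)+\eps\,.
$$
\end{lemma}

\begin{proof}
Fix $f$. Let $g$ range over the local functions and $\mu$ over the compact
convex set of probability measures on $\{0,1\}^{\bb Z^d}$. By the minimax
theorem,
$$
\inf_g\max_\mu\mu(f+\mc Lg)
=\max\big\{\mu(f):\mu(\mc Lg)=0\text{ for all }g\big\}\,.
$$
The measures on the right are the invariant measures of the symmetric
simple exclusion process on $\bb Z^d$. By the theorem of Liggett and
Spitzer, these are the mixtures of the $\nu_\rho$
\cite[Chapter~VIII, \S1]{L}. This proves the inequality for a single $f$,
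with $\eps/3$ in place of $\eps$. The same $g$ works, with $\eps$, for all
functions within uniform distance $\eps/3$ of $f$. A finite partition of
unity concludes the proof.
\end{proof}

From now on $\lambda$ is fixed and a prime denotes the derivative in $s$.
A smooth function $h(t,y,s)$ on $[0,T]\times\Gamma\times[0,\infty)$ is
\emph{admissible} if it vanishes at $s=0$ and if, for some $\delta>0$, we
have $h=0$ for $t\le\delta$ and $h'=0$ for $s\ge1-\delta$. For a function
$h$ of $s$ let
$$
\mc H_m(h)=2\pi\int_0^1\max_{0\le\rho\le1}
\Big\{\big[k^2+(h')^2\big]\chi(\rho)+h''\,(\rho-m)\Big\}\,ds\,.
$$
This functional is convex in $h$ and continuous in $m$, and
$\mc H_m(0)=\lambda^2/8\pi$.

\begin{lemma}
\label{l:ub}
Let $h$ be admissible, with $h=0$ if $K_N\to\infty$. For $0<\theta<1$,
$$
\varlimsup_{N\to\infty}\frac1{Z_N}
\log\bb E\,e^{\theta\lambda\omega(Q_T-\bb EQ_T)}
\le\theta\iint\mc H_{\bar\rho}(h)\,.
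$$
\end{lemma}

\begin{proof}
Fix $0<\eps<1/5$. Constants $C$, and those implicit in $O(\cdot)$, may
depend on $h$ and $\lambda$ but not on $\eps$. Constants $C_\eps$ may also
depend on $\eps$.

\smallskip
\noindent\emph{Step 1. The field.}
Let $\zeta:\bb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$. Set
$$
H(t,u)=\ell\,[1-\zeta(r/r_0)]\,h(t,y,s)\,,\qquad
\mb F=\lambda\mb A+\nabla H\,.
$$
For $r\le N^{\delta-1}$ we have $H=\ell\,h(t,y,1)$, so $H$ is smooth, and
its derivatives in that region are $O(\ell)$. Since $h$ vanishes at $s=0$,
the function $\ell h$ and its derivatives in $t$ and $y$ are
$O(\min\{|\log r|,\ell\})$. Hence
$|\nabla^iH|+|\nabla^i\partial_tH|\le Cr^{-i}$ for $1\le i\le3$. By
\eqref{geo}, for $r\le r_0$,
\begin{equation}
\label{Fexp}
r^2|\mb F|^2=k^2+(h')^2+O(r^{1/2})\,,\qquad
\Delta H=\frac{h''}{\ell r^2}+O(r^{-1})\,.
\end{equation}

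On the lattice let $p_t(x)=\omega[\lambda\Theta(x/N)+H(t,x/N)]$ and
$F=\lambda\omega\sigma+\nabla p$. By \eqref{alpha},
\begin{equation}
\label{Fb}
|p(x)|+|\partial_tp(x)|+N|F_b|\le\frac{C\omega}{r_x}\,,\qquad
NF_b=\omega\mb F_j(x/N)+O\Big(\frac\omega{Nr_x^2}\Big)\quad(x\in\mc T)\,.
\end{equation}
We separate the core of the vortex by writing $F=F^o+F^c$, where
$$
F^o_b=\omega\int_b\big[\lambda\,\zeta(\eps Nr)\,\mb A+\nabla H\big]\,.
$$
The field $F^c$ does not depend on time and vanishes unless
$Nr_x\le3/\eps$. By \eqref{alpha} and \eqref{sums},
\begin{equation}
\label{Fc}
|F^c_b|\le\frac{C\omega}{Nr_x}\,,\qquad
N^2\sum_b|F^c_b|\le\frac{C\omega N^d}\eps\,.
\end{equation}

By \eqref{geo}, the divergence of $\zeta(\eps Nr)\mb A$ is $O(1/r)$. Note
also that $\omega h''/\ell=\omega^2h''$, because either $\omega=1/\ell$ or
$h=0$. A Taylor expansion and \eqref{Fexp} then give
\begin{equation}
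\label{div}
N^2\dv F^o(x)=\frac{\omega^2h''}{r^2}\,\mb 1_{\mc T}(x)+D_t(x)+D^*_t(x)\,,
\end{equation}
where $|D_t(x)|\le C\omega/r_x$ and
$|D^*_t(x)|\le C\omega N^{-1}r_x^{-3}\,\mb 1\{2\eps Nr_x\ge1\}$. By
\eqref{sums}, $\sum_x|D^*_t(x)|\le C\eps\,\omega N^d$.

\smallskip
\noindent\emph{Step 2. The martingale.}
For $x\in\mc T$ and for each bond $b$ introduce the local functions
\begin{align*}
f_{t,x}(\eta)&=\frac{r^2}2\sum_{j=1}^d
\mb F_j(t,x/N)^2\,[\eta(e_j)-\eta(0)]^2+h''\,\eta(0)\,,\\
f_b(\eta)&=\operatorname{sgn}(F^c_b)\,[\eta(0)-\eta(e_j)]\,.
\end{align*}
They stay in a compact set independent of $N$, and $\partial_tf_{t,x}$ is
bounded. Moreover $\nu_\rho(f_{t,x})=r^2|\mb F|^2\chi(\rho)+h''\rho$ and
$\nu_\rho(f_b)=0$. Apply Lemma~\ref{l:corr} with $\eps^2$ in place of
$\eps$, and let $G=G^o+G^c$, where
$$
G^o_t=\frac{\omega^2}{N^2}\sum_{x\in\mc T}r_x^{-2}\,\tau_xg[f_{t,x}]\,,
\qquad G^c=\sum_b|F^c_b|\,\tau_xg[f_b]\,.
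$$
Then
\begin{equation}
\label{G}
|G(\eta^b)-G(\eta)|\le\frac{C_\eps\,\omega}{(Nr_x)^2}\,,\qquad
|G|+|\partial_tG|\le C_\eps\,\omega\ell N^{d-2}=o(Z_N)\,.
\end{equation}

For large $N$ neither $F$ nor $G$ involves sites next to the reservoirs.
The exponential martingale associated to $F$ and $G$ thus gives a positive
variable $\mc M$ of mean one, with
\begin{multline*}
\log\mc M=\int_0^T\<F_t,dW_t\>+G_T(\eta_T)-G_0(\eta_0)\\
-\int_0^T\Big\{\partial_tG_t(\eta_t)+N^2\sum_b
\big[e^{-F_b\nabla_b\eta_t+G_t(\eta_t^b)-G_t(\eta_t)}-1\big]\Big\}\,dt\,.
\end{multline*}
By \eqref{Fb} and \eqref{G} the exponents are bounded, and the last square
bracket equals
$$
-F_b\nabla_b\eta_t+G_t(\eta_t^b)-G_t(\eta_t)
+\tfrac12F_b^2\,(\nabla_b\eta_t)^2
$$
up to an error at most $C_\eps\omega^2(Nr_x)^{-3}$. By \eqref{sums}, these
errors contribute at most $C_\eps\omega^2N^d=o(Z_N)$.

The variable $\int_0^T\<F_t,dW_t\>+N^2\int_0^T\<F_t,\nabla\eta_t\>\,dt$
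has mean zero. Using the continuity equation and subtracting the
expectation of each term, we see that it is equal to
$$
\lambda\omega(Q_T-\bb EQ_T)+\<p_T,\bar\eta_T\>
+\int_0^T\big\{N^2\<F_t,\nabla\bar\eta_t\>
-\<\partial_tp_t,\bar\eta_t\>\big\}\,dt\,.
$$
Hence, uniformly over the trajectories,
\begin{multline}
\label{path}
\lambda\omega(Q_T-\bb EQ_T)=\log\mc M-\<p_T,\bar\eta_T\>
+\int_0^T\<\partial_tp_t,\bar\eta_t\>\,dt+o(Z_N)\\
+N^2\int_0^T\Big\{-\<F_t,\nabla\bar\eta_t\>+\mc LG_t(\eta_t)
+\frac12\sum_bF_b^2\,(\nabla_b\eta_t)^2\Big\}\,dt\,.
\end{multline}

\smallskip
\noindent\emph{Step 3. A pathwise bound.}
We estimate the last integral, starting with the core. By
Lemmata~\ref{l:mean} and \ref{l:corr} and by \eqref{Fc},
$$
N^2\big\{-\<F^c,\nabla\bar\eta_t\>+\mc LG^c\big\}
\le\Big[\eps^2+\frac{C(1+t^{-1/2})}N\Big]\frac{C\omega N^d}\eps\,.
$$
The time integral of the right hand side is at most
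$C\eps Z_N+o(Z_N)$.

Next, $-N^2\<F^o,\nabla\bar\eta_t\>=\<N^2\dv F^o,\bar\eta_t\>$, and we
insert \eqref{div}. The term $D^*$ contributes at most $C\eps Z_N$. In the
quadratic term of \eqref{path} we may discard the sites outside $\mc T$
and replace $NF_b$ by $\omega\mb F_j$. By \eqref{Fb} and \eqref{sums} the
error is $O(\omega^2N^d)$. Apart from $\<D_t,\bar\eta_t\>$, what is left
of the integrand is
$$
\omega^2\sum_{x\in\mc T}r^{-2}
\Big\{\tau_x\big(f_{t,x}+\mc Lg[f_{t,x}]\big)(\eta_t)
-h''\rho^N_t(x)\Big\}\,.
$$
By Lemma~\ref{l:corr} this is at most
$$
\omega^2\sum_{x\in\mc T}r^{-2}\Big\{\eps^2+\max_{0\le\rho\le1}
\Big(r^2|\mb F|^2\chi(\rho)+h''\,[\rho-\rho^N_t(x)]\Big)\Big\}\,.
$$
Recall that $h=0$ for $t\le\delta$, while
$\rho^N_t(x)=\bar\rho(t,y)+O(r)+o(1)$ for $t\ge\delta$. By \eqref{Fexp},
\eqref{sums} and \eqref{polar}, the time integral of the last display is
at most $Z_N\{\iint\mc H_{\bar\rho}(h)+C\eps+o(1)\}$.

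There remains the linear expression
$-\<p_T,\bar\eta_T\>+\int_0^T\<\partial_tp_t+D_t,\bar\eta_t\>\,dt$, whose
coefficients are deterministic and bounded by $C\omega/r_x$. By
\eqref{sums} the sites with $r_x\le\eps$ contribute at most $C\eps Z_N$.
Call $Y$ the contribution of the other sites. We have shown that
\begin{equation}
\label{path2}
\lambda\omega(Q_T-\bb EQ_T)\le\log\mc M+Y
+Z_N\Big\{\iint\mc H_{\bar\rho}(h)+C\eps+o(1)\Big\}\,.
\end{equation}

\smallskip
\noindent\emph{Step 4. Conclusion.}
The variable $Y$ is an average over $t$ of linear functions of
$\bar\eta_t$ with coefficients at most $C\omega/\eps$. By Jensen's
inequality and \eqref{conc},
$\log\bb E\,e^{cY}\le C_\eps c^2\omega^2N^d=o(Z_N)$ for every fixed $c$.
H\"older's inequality gives
$$
\bb E\big[\mc M^\theta e^{\theta Y}\big]\le
\big(\bb E\,e^{\theta Y/(1-\theta)}\big)^{1-\theta}=e^{o(Z_N)}\,.
$$
The lemma follows from \eqref{path2} by letting $N\to\infty$ and then
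$\eps\to0$.
\end{proof}

\subsection{The rate function}

The mobility $\chi$ is concave, so $(\rho,w)\mapsto w^2/\chi(\rho)$ is
jointly convex. This is the convexity used in \cite{BDGJL}. Here it shows
that nothing has been lost in Lemma~\ref{l:ub}.

\begin{lemma}
\label{l:1d}
For $m\in(0,1)$, problem \eqref{Lambda} has a unique maximizer $\varrho$.
It is smooth and lies between $m$ and $1/2$. The function
$\Lambda_m(\lambda)$ is continuous in $m$ and of class $C^1$ in $\lambda$,
with
\begin{equation}
\label{der}
\partial_\lambda\Lambda_m(\lambda)
=\frac\lambda\pi\int_0^1\chi(\varrho)\,ds\,.
\end{equation}
For $J=\partial_\lambda\Lambda_m(\lambda)$ we have
$U_m(J)=\lambda J-\Lambda_m(\lambda)$. Finally, the function $h$ defined
by $h(0)=0$ and $h'=\varrho'/(2\chi(\varrho))$ satisfies $h'(1)=0$ and
$\mc H_m(h)=\Lambda_m(\lambda)$.
\end{lemma}

\begin{proof}
Truncating $\rho$ to the interval between $m$ and $1/2$ does not decrease
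the functional in \eqref{Lambda}. The direct method then gives a maximizer
$\varrho$ with values in that interval. The functional is concave in
$\rho$, strictly so if $k\neq0$, and for $k=0$ the only maximizer is
$\rho\equiv m$. Hence $\varrho$ is unique, and $\Lambda_m$ is concave, so
continuous, in $m$. By uniqueness and compactness, $\varrho$ depends
continuously on $\lambda$ in the uniform norm. Comparing the maximizers
for nearby values of $\lambda$ gives \eqref{der}. By definition
$U_m(J)\ge\lambda J-\Lambda_m(\lambda)$. For
$J=\partial_\lambda\Lambda_m(\lambda)$, equality is attained by
$\rho=\varrho$ and $v=\lambda\chi(\varrho)/\pi$.

In terms of $h$, the Euler--Lagrange equation and the natural boundary
condition read
$$
h''+\big[k^2+(h')^2\big](1-2\varrho)=0\,,\qquad h'(1)=0\,.
$$
In particular $\varrho$ is smooth. The equation says that the concave
function of $\rho$ in the definition of $\mc H_m(h)$ is maximal at
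$\rho=\varrho(s)$. Since $\varrho(0)=m$ and $h'(1)=0$, an integration by
parts gives
\[
\mc H_m(h)=2\pi\int_0^1\Big\{\big[k^2+(h')^2\big]\chi(\varrho)
-h'\varrho'\Big\}\,ds=\Lambda_m(\lambda)\,.\qedhere
\]
\end{proof}

A pair $(\psi,v)$ of smooth functions of $(t,y,s)$ is \emph{admissible} if
$\psi$ is admissible, $0<\bar\rho(t,y)+\psi<1$ for $t>0$, and, for some
$\delta>0$, both $\psi'$ and $v$ vanish unless $t>\delta$ and
$\delta<s<1-\delta$. For $\iota\in\{0,1\}$ and functions $\psi,v$ of $s$
let
$$
\mc K^\iota_m(\psi,v)=\int_0^1\Big\{\lambda v
-\frac\pi2\,\frac{v^2+\iota\,(\psi')^2}{\chi(m+\psi)}\Big\}\,ds\,.
$$
This functional is concave in $(\psi,v)$ and vanishes at $(0,0)$.

\begin{lemma}
\label{l:appr}
With the infimum and the suprema taken over admissible functions,
$$
\inf_h\iint\mc H_{\bar\rho}(h)\le\iint\Lambda_{\bar\rho}(\lambda)
\le\sup_{\psi,v}\iint\mc K^1_{\bar\rho}(\psi,v)\,,\qquad
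\frac{T|\Gamma|\lambda^2}{8\pi}
\le\sup_{\psi,v}\iint\mc K^0_{\bar\rho}(\psi,v)\,.
$$
\end{lemma}

\begin{proof}
Fix $\eps>0$ and $m\in(0,1)$, and let $\varrho,h$ be as in
Lemma~\ref{l:1d}. Since $h'(1)=0$, we can approximate $h'$ in $W^{1,1}$ by
smooth functions vanishing near $s=1$. We can also approximate $\varrho'$
and $\lambda\chi(\varrho)/\pi$ in $L^2$ by functions in $C_c^\infty(0,1)$.
We obtain functions $h,\psi,v$ of $s$, with the behavior required at $s=0$
and $s=1$, such that $0<m+\psi<1$ and
$$
\mc H_m(h)-\eps<\Lambda_m(\lambda)<\mc K^1_m(\psi,v)+\eps\,.
$$
These inequalities persist for nearby values of $m$.

Cover $[0,T]\times\Gamma$ by $O_0=\{t<\eps\}$ and by finitely many open
sets $O_i\subset\{t>\eps/2\}$, on each of which one triple
$(h_i,\psi_i,v_i)$ satisfies the inequalities for $m=\bar\rho(t,y)$. On
$O_0$ take the zero triple. Combining the triples by a smooth partition of
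unity gives admissible functions. By the convexity of $\mc H$ and the
concavity of $\mc K^1$, they satisfy the same inequalities with $\eps$
replaced by $\eps+(\lambda^2/8\pi)\mb 1\{t<\eps\}$. This proves the first
claim. The second is proven in the same way, with $\psi=1/2-m$ and
$v=\lambda/4\pi$ outside small neighborhoods of $s=0$ and $s=1$.
\end{proof}

Apply Lemmata~\ref{l:ub} and \ref{l:appr} with $\lambda/\theta$ in place
of $\lambda$ and let $\theta\uparrow1$. This proves the upper bound in
Proposition~\ref{p:main}.

\subsection{The lower bound}

The next lemma is the lattice counterpart of \eqref{action}. It holds for
every $N$, and it spares us a law of large numbers for a perturbed
dynamics.

\begin{lemma}
\label{l:var}
Let $\rho_t\in(0,1)^{\Omega_N}$, $0\le t\le T$, be a $C^1$ path, extended
by $\rho_\pm$ at the reservoirs. Let $j_t$ be a continuous path of
functions of the bonds with $\partial_t\rho+\dv j=0$. For $b=(x,x')$ set
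$$
\hat\jmath_b=j_b+N^2\nabla_b\rho\,,\qquad
\mu_b=\rho(x)[1-\rho(x')]+\rho(x')[1-\rho(x)]\,,
$$
and assume that $|\hat\jmath_b|\le\theta N^2\mu_b$ for all $b$ and $t$,
with $\theta<1$. Let the initial law be the product measure with means
$\rho_0$, and let $a$ be as in Lemma~\ref{l:neg}. Then
$$
\log\bb E\,e^{\<a,W_T\>}\ge\int_0^T\Big\{\<a,j_t\>
-\frac1{1-\theta}\sum_b\frac{\hat\jmath_b^{\,2}}{2N^2\mu_b}\Big\}\,dt\,.
$$
\end{lemma}

\begin{proof}
Let $S_t(p)=\log\bb E\exp\{\<a,W_t\>+\<p,\eta_t\>\}$, with $p=0$ at the
reservoirs. The law of $\eta_t$ charges every configuration. Hence the
Hessian of $S_t$ is positive definite, and its gradient is a
diffeomorphism onto $(0,1)^{\Omega_N}$. Let $p_t$ be the point where this
gradient equals $\rho_t$. The path $p_t$ is $C^1$ and $p_0=0$. Set
$$
R(t)=S_t(p_t)-\<p_t,\rho_t\>=\min_p\big\{S_t(p)-\<p,\rho_t\>\big\}\,.
$$
Then $R(0)=0$ and $R(T)\le S_T(0)$. By the continuity equation,
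$$
\dot R(t)=(\partial_tS_t)(p_t)-\<\nabla p_t,j_t\>\,.
$$

Put $F=a+\nabla p_t$, $A_b=\rho(x)[1-\rho(x')]$ and
$B_b=\rho(x')[1-\rho(x)]$. Under the measure of Lemma~\ref{l:neg} with
$p=p_t$, the mean of $\eta_t$ is $\rho_t$. Let $-c_b\le0$ be the
covariance of $\eta_t(x)$ and $\eta_t(x')$ under this measure; it vanishes
if $b$ touches a reservoir. The mean rates of the two jumps along $b$ are
$N^2(A_b+c_b)$ and $N^2(B_b+c_b)$. Since $e^F+e^{-F}\ge2$,
\begin{align*}
(\partial_tS_t)(p_t)&=N^2\sum_b\big\{(A_b+c_b)(e^{F_b}-1)
+(B_b+c_b)(e^{-F_b}-1)\big\}\\
&\ge N^2\sum_b\big\{A_b(e^{F_b}-1)+B_b(e^{-F_b}-1)\big\}\,.
\end{align*}
For $|\xi|\le\theta$ and any real $F$, Young's inequality gives
$$
e^F-1\ge(1+\xi)F-\big[(1+\xi)\log(1+\xi)-\xi\big]
\ge(1+\xi)F-\frac{\xi^2}{2(1-\theta)}\,.
$$
We apply this to $(F_b,\xi_b)$ and to $(-F_b,-\xi_b)$, with
$\xi_b=\hat\jmath_b/(N^2\mu_b)$. As $N^2(A_b-B_b+\xi_b\mu_b)=j_b$, we get
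$$
(\partial_tS_t)(p_t)\ge\<F,j_t\>
-\frac1{1-\theta}\sum_b\frac{\hat\jmath_b^{\,2}}{2N^2\mu_b}\,.
$$
It remains to subtract $\<\nabla p_t,j_t\>$ and to integrate in time.
\end{proof}

\begin{lemma}
\label{l:lb}
Let $(\psi,v)$ be admissible and let $\iota=\lim_NK_N^{-2}$. Then
$$
\varliminf_{N\to\infty}\frac1{Z_N}
\log\bb E\,e^{\lambda\omega(Q_T-\bb EQ_T)}
\ge\iint\mc K^\iota_{\bar\rho}(\psi,v)\,.
$$
\end{lemma}

\begin{proof}
We add a vortex to the typical path $(\rho^N,-N^2\nabla\rho^N)$. Let
$\Omega'=\bb T^d$ in the periodic case. In the open case let
$\Omega'=[c,1-c]\times\bb T^{d-1}$, with $c>0$ so small that $\Sigma$ lies
in its interior. Fix a smooth function $\beta\ge0$, not identically zero,
supported in the interior of $\Omega'\setminus\Gamma$. The perturbation of
the density is
$$
\Psi_t(x)=\psi(t,y,s)-c_N(t)\,\beta(x/N)\,,
$$
where $c_N(t)$ is chosen so that $\sum_x\Psi_t(x)=0$. The first term is
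supported in $\{r\le N^{-\delta}\}$, so that
$|c_N|+|\dot c_N|\le CN^{-2\delta}$.

On a discrete box of side at most $N$, every $f$ with zero sum is the
divergence of a field supported in the box and linear in $f$, whose
$\ell^2$ and $\ell^\infty$ norms are at most $CN$ times those of $f$.
Indeed, if $f_i$ is the average of $f$ over the first $i$ coordinates, it
suffices to sum $f_{i-1}-f_i$ along the direction $e_i$. We thus find a
field $j^c$, supported in $\Omega'$, with
\begin{equation}
\label{jc}
\dv j^c=-\partial_t\Psi\,,\qquad|j^c_b|\le CN\,,\qquad
\<j^c,j^c\>\le CN^{d+2-2\delta}\,.
\end{equation}

The vortex is the vector field
$$
\mb V=\frac{\omega\,v(t,y,s)}{r\,\mc D}\;\mb e_\varphi\,,
$$
supported in $\{N^{\delta-1}\le r\le N^{-\delta}\}$. In view of the volume
element, $\nabla\cdot\mb V=0$. Let $j^V_b$ be $N^d$ times the flux of
$\mb V$ through the common face of the two cubes of side $1/N$ centered at
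the ends of $b$. Then $\dv j^V=0$ and
$j^V_b=N\mb V_j(x/N)+O(\omega r_x^{-2})$. The pair
$$
\rho=\rho^N+\Psi\,,\qquad j=-N^2\nabla\rho^N+j^V+j^c
$$
solves the continuity equation.

We first compute its cost. The field
$\hat\jmath=N^2\nabla\Psi+j^V+j^c$ vanishes unless $t\ge\delta$ and $b$
lies in $\Omega'$. There, by Lemma~\ref{l:mean}, $\rho$ is bounded away
from $0$ and $1$ for large $N$. Moreover
$\mu_b=2\chi(\bar\rho(t,y)+\psi)+o(1)$ uniformly for $t\ge\delta$ and
$r\le N^{-\delta}$. As $|\hat\jmath_b|\le CN^{2-\delta}$, we can take
$\theta=o(1)$ in Lemma~\ref{l:var}. Write
$$
\frac{\hat\jmath_b}N=\frac1r\Big(\omega v\,\mb e_\varphi
-\frac{\psi'}\ell\,\mb e_r\Big)\cdot e_j+\mc E_b\,.
$$
The error $\mc E_b$ consists of $j^c_b/N$, of a term $O(N^{-2\delta})$, of
terms $O(1)$ supported in $\{r\le2N^{-\delta}\}$, and of discretization
errors $O(1/Nr^2)$ supported in $\{2r\ge N^{\delta-1}\}$. By \eqref{jc}
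and \eqref{sums}, $\sum_b\mc E_b^2\le CN^{d-2\delta}=o(Z_N)$. Thus
\eqref{polar} yields
\begin{equation}
\label{cost}
\int_0^T\sum_b\frac{\hat\jmath_b^{\,2}}{2N^2\mu_b}\,dt
=Z_N\Big\{\frac\pi2\iint\!\int_0^1
\frac{v^2+\iota\,(\psi')^2}{\chi(\bar\rho+\psi)}\,ds+o(1)\Big\}\,.
\end{equation}

We now compute the flux. The time integral of
$-N^2\<\sigma,\nabla\rho^N\>$ is $\bb EQ_T$. By \eqref{alpha}, \eqref{jc}
and the Cauchy--Schwarz inequality,
$$
|\<\sigma,j^c\>|=\big|\<\alpha,j^c\>-\<\Theta,\partial_t\Psi\>\big|
\le C\ell^{1/2}N^{d-\delta}\,.
$$
Since $\dv j^V=0$, we get from \eqref{geo} and \eqref{alpha} that
$$
\<\sigma,j^V\>=\<\alpha,j^V\>
=\sum_{x\in\mc T}\frac{\omega\,[v+O(N^{-\delta})]}{2\pi r^2}\,.
$$
Using \eqref{polar} once more,
\begin{equation}
\label{gain}
\lambda\omega\int_0^T\<\sigma,j_t\>\,dt
=\lambda\omega\,\bb EQ_T
+Z_N\Big\{\lambda\iint\!\int_0^1v\,ds+o(1)\Big\}\,.
\end{equation}

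Finally we apply Lemma~\ref{l:var} with $a=\lambda\omega\sigma$. As the
initial law is a Dirac mass, we first replace it by the product measure
with means $(1-\eps)\eta^N+\eps/2$, and change $\rho^N$ accordingly. We
then let $\eps\to0$ at fixed large $N$. Both sides of the inequality
converge, because $\hat\jmath$ does not depend on $\eps$ and $\mu_b$ is
bounded below on its support. The lemma now follows from \eqref{cost} and
\eqref{gain}.
\end{proof}

Lemmata~\ref{l:appr} and \ref{l:lb} complete the proof of
Proposition~\ref{p:main}.

\begin{proof}[Proof of Theorem~\ref{t1}]
By Proposition~\ref{p:main} with $K_N\equiv1$ and by Lemma~\ref{l:mean},
\begin{equation}
\label{GT}
\lim_{N\to\infty}\frac\ell{N^d}\log\bb E\,e^{\lambda Q_T/\ell}
=\lambda\bar q_T+\iint\Lambda_{\bar\rho}(\lambda)\,.
\end{equation}
By \eqref{der} the right hand side is of class $C^1$ on $\bb R$. The
G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ} states that a finite and
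differentiable limit implies the large deviation principle, with its
Legendre transform as rate function.

This transform is at most $I_T$, because
$U_m(J)\ge\lambda J-\Lambda_m(\lambda)$. Conversely,
$|\partial_\lambda\Lambda_m|\ge|\lambda|\chi(m)/\pi$ by
Lemma~\ref{l:1d}. Given $q$, we can therefore choose $\lambda$ so that
$J=\partial_\lambda\Lambda_{\bar\rho}(\lambda)$ satisfies the constraint
in \eqref{I}. For this $J$ the previous inequality is an equality, so the
transform equals $I_T$.
\end{proof}

If $K_N\to\infty$, then $\omega\,\bb EQ_T=o(Z_N)$. The Legendre transform
of $|\Gamma|\lambda^2/8\pi$ is $2\pi q^2/|\Gamma|$, and Theorem~\ref{t3}
for constant $T_N$ follows in the same way.

\section{Large deviations of the mean partial current on a long time interval}

In this section we prove Theorem~\ref{t2} and the remaining case of
Theorem~\ref{t3}. Since Proposition~\ref{p:main} holds for general initial
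profiles, a subadditivity argument allows us to exchange the limits. Set
$$
\mc G(\lambda)=
\begin{cases}
\lambda q_*+\int_\Gamma\Lambda_{\rho_*(y)}(\lambda)\,dy
&\text{if }K_N\equiv1\,,\\[2pt]
|\Gamma|\,\lambda^2/8\pi&\text{if }K_N\to\infty\,.
\end{cases}
$$
Let $\mc X_N$ be the set of all configurations in the open case, and the
set of those with as many particles as $\eta^N$ in the periodic case. Fix
$\lambda$. Denote by $M^+_N(T)$ and $M^-_N(T)$ the maximum and the minimum
of $Z_N^{-1}\log\bb E\,e^{\lambda\omega Q_T}$ over the initial
configurations in $\mc X_N$.

\begin{lemma}
\label{l:unif}
For both signs,
$\displaystyle\lim_{T\to\infty}\varlimsup_{N\to\infty}
\big|T^{-1}M_N^\pm(T)-\mc G(\lambda)\big|=0$.
\end{lemma}

\begin{proof}
From any sequence of extremal configurations we can extract a subsequence
associated to a profile, which in the periodic case has the same mass as
$\gamma$. The results of the previous section apply along this
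subsequence. If $K_N\to\infty$ this proves the claim. If $K_N\equiv1$,
every limit point of $M^\pm_N(T)$ has the form \eqref{GT} for some such
profile. Uniformly over these profiles,
$|\nabla\bar\rho|\le C(1+t^{-1/2})$, and $\bar\rho(t,\cdot)\to\rho_*$ in
$C^1$ as $t\to\infty$. As $\Lambda_m(\lambda)$ is bounded and continuous
in $m\in(0,1)$, the right hand side of \eqref{GT} divided by $T$ converges
uniformly to $\mc G(\lambda)$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{t2} and \ref{t3}]
The dynamics preserves $\mc X_N$. By the Markov property $M_N^+$ is
subadditive, $M^-_N$ is superadditive, and for $0\le t\le T$
$$
M^+_N(t)+M^-_N(T-t)\le M^+_N(T)\,.
$$
Fix a large $T$. Jensen's inequality and the gradient bound of
Lemma~\ref{l:mean} give $M^-_N(t)\ge-C_T$ for $t\le T$. By the last
display, $M^\pm_N$ is then bounded on $[0,T]$ uniformly in $N$.

Let $T_N\to\infty$ and write $T_N=nT+t$ with $0\le t<T$. Then
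$$
nM^-_N(T)-C_T\le\frac1{Z_N}\log\bb E\,e^{\lambda\omega Q_{T_N}}
\le nM^+_N(T)+C_T\,.
$$
Divide by $T_N$, let $N\to\infty$, and then let $T\to\infty$. By
Lemma~\ref{l:unif},
$$
\lim_{N\to\infty}\frac1{T_NZ_N}\log\bb E\,e^{\lambda\omega Q_{T_N}}
=\mc G(\lambda)\,.
$$
We conclude by the G\"artner--Ellis theorem. For $K_N\equiv1$ the Legendre
transform of $\mc G$ is identified with \eqref{Phi} as in the proof of
Theorem~\ref{t1}.
\end{proof}

\section{The optimal vortex}

In this section we solve the variational problem \eqref{Lambda} and use
the solution to discuss the symmetry of $\Phi$.

\subsection{Explicit solution}

\begin{proof}[Proof of Proposition~\ref{p:expl}]
Changing $v$ into $-v$ shows that $U_m$ is even. For $m=1/2$ we have
$\varrho\equiv1/2$, and Lemma~\ref{l:1d} gives $U_{1/2}(J)=2\pi J^2$. By
the symmetry $\rho\mapsto1-\rho$ we may now suppose $m<1/2$.

Let $k>0$ and write $\varrho=\sin^2(\vartheta/2)$ with
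$0<\vartheta\le\pi/2$. Then
$$
\Lambda_m(\lambda)=\frac\pi2\int_0^1
\big\{k^2\sin^2\vartheta-(\vartheta')^2\big\}\,ds\,,
$$
and $\vartheta$ solves the pendulum equation
$$
\vartheta''=-k^2\sin\vartheta\cos\vartheta\,,\qquad
\sin\vartheta(0)=\kappa_m\,,\qquad\vartheta'(1)=0\,.
$$
Thus $\vartheta$ is concave and nondecreasing. By uniqueness for the
Cauchy problem $\vartheta(1)<\pi/2$, so that $\vartheta'>0$ on $[0,1)$.
Let $\kappa=\sin\vartheta(1)$ and $w=\kappa^{-1}\sin\vartheta$.
Conservation of energy gives
$(\vartheta')^2=k^2(\kappa^2-\sin^2\vartheta)$, that is
$$
w'=k\sqrt{(1-w^2)(1-\kappa^2w^2)}\,,\qquad
w(0)=\kappa_m/\kappa\,,\qquad w(1)=1\,.
$$
Hence $k=E_0(\kappa)$. The function $E_0$ is an increasing bijection from
$[\kappa_m,1)$ onto $[0,\infty)$, so this relation determines $\kappa$.

By \eqref{der}, the corresponding flux is
$$
J=\frac k2\int_0^1\sin^2\vartheta\,ds=\frac{\kappa^2}2\,E_2(\kappa)\,,
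$$
and it takes all positive values. Conservation of energy also gives
$\Lambda_m(\lambda)=\lambda J-\pi k^2\kappa^2/2$. By Lemma~\ref{l:1d},
$U_m(J)=\pi k^2\kappa^2/2$.

As $\kappa\to\kappa_m$ we have $E_2/E_0\to1$, which gives the behavior at
$J=0$. The behavior at infinity, where $\kappa\to1$, follows from
\begin{equation}
\label{slope}
0\le k-2J=\int_{\kappa_m/\kappa}^1
\sqrt{\frac{1-\kappa^2w^2}{1-w^2}}\;dw\le\frac\pi2\,.
\end{equation}
This concludes the proof.
\end{proof}

\subsection{The fluctuation relation}

The validity of the Gallavotti--Cohen relation for partial currents is
discussed in \cite{BDL}. At the level of $\Phi$ it can now be decided.

\begin{proof}[Proof of Proposition~\ref{p:gc}]
If $q_*=0$, then $\Phi$ is even. If $\rho_*=1/2$ on $\Gamma$, then
$\Phi(q)=2\pi(q-q_*)^2/|\Gamma|$. In both cases the relation holds.

Conversely, suppose that it holds and that $q_*\ne0$. Let
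$L(\lambda)=\int_\Gamma\Lambda_{\rho_*(y)}(\lambda)\,dy$, an even
function, and denote its derivative by $\dot L$. Taking Legendre
transforms, $\lambda q_*+L(\lambda)$ is invariant under
$\lambda\mapsto-c-\lambda$. Differentiating, we get
$\dot L(\lambda+c)-\dot L(\lambda)=2q_*$. Hence $c\neq0$ and
$\dot L(nc)=n\dot L(c)$ for every integer $n$. By \eqref{slope},
$\dot L(\lambda)/\lambda\to|\Gamma|/4\pi$ as $|\lambda|\to\infty$, and
therefore $\dot L(c)/c=|\Gamma|/4\pi$. In view of \eqref{der} and of the
bound $\chi\le1/4$, the optimal profile for $\lambda=c$ is identically
$1/2$ at almost every $y\in\Gamma$. Its value at $s=0$ is $\rho_*(y)$, so
$\rho_*=1/2$ on $\Gamma$.
\end{proof}

\end{document}
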